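\documentclass[11pt]{amsart}
\usepackage[colorlinks,linkcolor={blue}]{hyperref}
\usepackage{amssymb}
\usepackage{enumerate}
\swapnumbers

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\oi}[1]{\left]#1\right[}
\DeclareMathOperator{\Fix}{Fix}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\title{Non recurrent branches end in fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37E30, 37C29}

\begin{document}
\parskip +3pt

\begin{abstract}
Mather, and later Oliveira and Contreras, proved that the four branches of a
saddle of an area preserving surface map have the same closure when there are
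no connections and the fixed points satisfy a non degeneracy condition.
We remove every condition on the fixed points. For a non wandering
homeomorphism, an invariant branch either accumulates on itself from both sides
or has a limit set made of fixed points. The four branches have the same closure
if and only if none is of the second kind. For real analytic maps a branch of
the second kind converges to a point, and for $C^\infty$ maps it need not.
As an application, on a surface of genus $g$ at most $\max(0,2g-2)$ periodic
saddles with recurrent branches have no homoclinic points. This bound is sharp.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

Throughout, $S$ is a closed connected oriented surface of genus $g$ and
$f:S\to S$ is an orientation preserving homeomorphism. It is
{\it area preserving} if it leaves invariant a finite Borel measure of full
support. It is {\it non wandering} if every non-empty open set meets one of its
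positive iterates. The first property implies the second. We write $cl$ and $fr$
for closure and frontier, taken in $S$ unless a subscript says otherwise.
A {\it domain} is a connected open set and a {\it continuum} is a non-empty
compact connected set.

A fixed point $p$ is a {\it saddle} if $f(x,y)=(\la x,\la^{-1}y)$, $|\la|>1$, in
some continuous coordinates centered at $p$. The four half axes extend by
iteration to the two unstable and the two stable {\it branches} of $p$.
The germs of the open quadrants are the {\it sectors}. A sector is {\it adjacent}
to the two branches which bound it, and these are adjacent to each other.
For a periodic point we apply these notions to the first iterate of $f$ that
fixes it. A fixed point is {\it elliptic} if in some continuous coordinates $f$
has a derivative there which is a non trivial rotation. Saddles and elliptic
points are called {\it non degenerate}.

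The {\it limit set} $\om(L)$ of a branch $L$ is the continuum on which $L$
accumulates when it is traversed away from $p$. We call $L$ a {\it connection}
if $\om(L)$ is a single point, and a {\it generalized connection} if $\om(L)$
consists of periodic points.

Mather \cite{Mat} showed that the invariant branches of a saddle of an area
preserving map have a common closure if there are no connections and all fixed
points are saddles or Moser stable. Moser stability was later replaced by a
condition on the derivative:

\begin{Theorem}[Oliveira and Contreras {\cite[Theorem 1.2]{OC}}]\label{TOC}\quad

Let $f$ be area preserving.
\begin{enumerate}[(i)]
\item An invariant branch whose closure contains only non degenerate fixed points
is a connection, or it accumulates on both adjacent branches through the adjacent
sectors.
\item Two adjacent branches as in (i) which are not connections have the same
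closure. In particular, if all four branches of a saddle are like this, they
have the same closure.
\item Let $U$ be an invariant domain with finitely many ideal boundary points,
such that the fixed points in $fr\,U$ are non degenerate. Then a principal point
of a fixed regular prime end is a saddle, with an invariant connection contained
in $fr\,U$.
\end{enumerate}
\end{Theorem}

Both proofs follow the branch to a fixed prime end, obtain a fixed point from the
theorem of Cartwright and Littlewood \cite{CL}, and use the local model at that
point. Without a local model this only shows that $\om(L)$ contains a fixed
point. It does not prevent $L$ from making long excursions between its visits to
$\Fix(f)$. We show that such excursions do not occur.

Say that a fixed point is {\it turning} if, in some continuous coordinates
centered at it, the angle between $z$ and $f(z)$ is bounded away from zero for
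small $z\neq0$. Examples are elliptic points, saddles with $\la<0$, and all fixed
points where $f$ has a derivative with no eigenvalue in $[0,\infty[$.

\begin{Theorem}\label{TA}\quad

Let $f$ be non wandering and let $p$ be a periodic saddle.
\begin{enumerate}[(a)]
\item Let $L$ be a branch of $p$ and let $k\geq1$ satisfy $f^kL=L$. Then exactly
one of the following holds:
\begin{itemize}
\item $\om(L)\subset\Fix(f^k)$;
\item $L$ accumulates on both adjacent branches through the adjacent sectors, and
$\om(L)$ contains $L$ and these two branches.
\end{itemize}
The first case occurs if and only if $L$ is a generalized connection.
\item Two adjacent branches of $p$ which are not generalized connections have the
same closure.
\item The four branches of $p$ have the same closure if and only if none of them
is a generalized connection.
\item A generalized connection $L=f^kL$ is a connection if $\Fix(f^k)\cap cl\,L$
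is totally disconnected, and also if $f$ is a real analytic diffeomorphism.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{TP}\quad

Let $f$ be area preserving, let $U$ be an invariant domain with finitely many
ideal boundary points, and let $p$ be a principal point of a fixed regular prime
end of $U$. Then $p$ is not turning. If $p$ is a saddle, then its branches are
invariant and one of them is a generalized connection contained in $fr\,U$.
\end{Theorem}

Generalized connections cannot be left out. In \S\ref{ssex} we give a $C^\infty$
area preserving map with a saddle whose branches are not connections and have
four different closures.

The source of these results is a theorem of Poincar\'e--Bendixson type in which
no saddle appears. A {\it translation line} is a continuous injective map
$\ga:\R\to S$ with $f(\ga(t))=\ga(t+1)$. We also write $\ga$ for its image, and
$\om(\ga)$, $\alpha(\ga)$ for its sets of accumulation points as $t\to+\infty$
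and $t\to-\infty$. Accumulation on a side is defined in \S\ref{sslines}.

\begin{Theorem}\label{TB}\quad

Let $f$ be non wandering and let $\ga$ be a translation line. Then either
$\om(\ga)\subset\Fix(f)$, or $\ga\subset\om(\ga)$ and $\ga$ accumulates on both
of its sides.

In the first case $\om(\ga)$ contains no turning point, and it is a single point
if $f$ is real analytic.
\end{Theorem}

Non degenerate fixed points are isolated and elliptic points are turning. So
under the hypotheses of Theorem~\ref{TOC} a generalized connection converges to
a saddle, and that theorem is a special case of those above.

We apply these results to homoclinic points.

\begin{Theorem}\label{TH}\quad

Let $f$ be non wandering and let $\mathcal R$ be the set of periodic saddles none
of whose branches is a generalized connection. For all $p\in\mathcal R$, with at
most $\max(0,2g-2)$ exceptions, each stable branch of $p$ meets each unstable
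branch of $p$. The bound is attained in every genus.
\end{Theorem}

We now compare with other work. Oliveira \cite{Ol2} proved that a boundary
continuum of an invariant domain which carries a fixed prime end is a finite
union of saddles and connections, provided that its fixed points are non
degenerate. Results of Koropecki, Le Calvez and Nassiri on boundaries with zero
prime ends rotation number are announced in \cite{KN}. We do not use them, and we
do not attempt to describe the whole frontier of a domain in the degenerate case.
Koropecki and Passeggi \cite{KP} proved that on the sphere a translation line
either spirals towards an attractor or has a fixed point in its limit set.
Theorem~\ref{TB} says that for a non wandering map, in any genus, the
{\it whole} limit set of a non recurrent line is fixed.

Homoclinic points exist generically by the work of Pixton \cite{Pix} on the
sphere, Oliveira \cite{Ol1} on the torus, and Le Calvez and Sambarino \cite{LS}
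in higher genus. Under generic conditions on all periodic points, it is shown in
\cite{LS} that every hyperbolic periodic point has a transverse homoclinic
orbit as soon as there are more than $2g-2$ periodic points. For $g\le1$,
Theorem~4.1 of \cite{OC} gives homoclinic points under the hypotheses of
Theorem~\ref{TOC}. Theorem~\ref{TH} makes no assumption on the other periodic
points.

Section~\ref{S2} collects the topological tools. Section~\ref{S3} contains the
main argument and the proof of Theorem~\ref{TB}. Cutting an invariant domain by a
set disjoint from its image, and playing intersection numbers against the genus,
are ideas found in \cite{KLN} and \cite{KLT}. Theorems~\ref{TA} and~\ref{TP} are
proved in section~\ref{S4} and Theorem~\ref{TH} in section~\ref{S5}.
Section~\ref{S6} treats the standard map. Prime ends are used only in
\S\ref{sspe}.

\section{Cross-cuts and translation lines.}\label{S2}

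From now on $f$ is non wandering. By Baire's theorem the points which are
recurrent in both directions are dense, so every $f^k$, $k\neq0$, is non
wandering. The components of an invariant open set are periodic. Moreover
\begin{equation}\label{trap}
D\text{ open},\quad k\ne0,\quad f^kD\subset D
\qquad\Longrightarrow\qquad D\subset cl(f^kD),
\end{equation}
because the open set $D-cl(f^kD)$ is disjoint from its positive iterates under
$f^k$. Homology and \v Cech cohomology have coefficients in $\Z_2$.

\subsection{Cross-cuts.}\quad

A {\it cross-cut} of a domain $M$ is an open arc $c\subset M$ whose closure is a
compact arc with both end points outside $M$. By the Schoenflies theorem $c$ has
two sides, and counting crossings with $c$ defines a class $[c]\in H^1(M)$. This
class vanishes if and only if $c$ separates $M$. In that case $M-c$ has two
components, one on each side of $c$.

\begin{Lemma}\label{Lsep}
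Let $M$ be a component of the complement of a continuum $K$. There is a compact
set $Q_0\subset M$ such that every cross-cut of $M$ disjoint from $Q_0$
separates $M$.
\end{Lemma}

\begin{proof}
By duality $H_1(S-K)\cong\check H^1(S,K)$, and this group injects in $H^1(S)$
because $K$ is connected. So $H_1(M)$ is generated by finitely many closed
curves. Let $Q_0$ be their union.
\end{proof}

Fix a non-empty connected set $Q$ with $Q_0\subset Q\subset M$. The {\it cell}
$D(c)$ of a cross-cut $c$ disjoint from $Q$ is the component of $M-c$ which does
not contain $Q$.

\begin{Lemma}\label{Lcell}
Let $c$, $c'$ be disjoint cross-cuts which miss $Q$. Then their cells are
disjoint or nested. If $D(c')=f^kD(c)$ for some $k\neq0$, they are disjoint.
\end{Lemma}

\begin{proof}
Suppose that $c'\subset D(c)$. The connected set $M-D(c)$ contains $Q$ and misses
$c'$, so $D(c')\subset D(c)$. The points near $c'$ on the side opposite to
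$D(c')$ lie in $D(c)-cl\,D(c')$. So \eqref{trap} excludes $D(c')=f^kD(c)$.
The case $c\subset D(c')$ is symmetric. In the remaining case the connected set
$D(c)\cup c$ misses $c'$ and is not contained in $D(c')$, so it is disjoint from
$D(c')$.
\end{proof}

\begin{Lemma}\label{Lthree}
Let $M$ be the complement in $S$ of one compact arc or of two disjoint compact
arcs, and let $\Omega\subset M$ be connected. Consider pairwise disjoint
cross-cuts of $M$, each of which misses $\Omega$ and meets $cl\,\Omega$.
At most $N=2^{2g+2}$ of them fail to separate $M$.
\end{Lemma}

\begin{proof}
We have $\dim H^1(M)\le2g+1$. If the lemma fails, three non separating cross-cuts
$c_1,c_2,c_3$ have the same class. For $j=2,3$ and $z\in M-(c_1\cup c_j)$, let
$\chi_j(z)\in\{0,1\}$ be the parity of the number of crossings with $c_1\cup c_j$
of a path from a base point of $\Omega$ to $z$. This is well defined since
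$[c_1]+[c_j]=0$. It is locally constant and vanishes on $\Omega$.

Since $c_3$ is connected and meets $cl\,\Omega$, we have $\chi_2=0$ near $c_3$.
Likewise $\chi_3=0$ near $c_2$. Both functions vanish on a side of $c_1$ on which
$\Omega$ accumulates, and so both equal $1$ on the other side. Thus
$\chi_2\chi_3$ extends by zero to a locally constant function on $M-c_1$ which is
not constant. Then $c_1$ separates $M$, a contradiction.
\end{proof}

\subsection{The sides of a translation line.}\label{sslines}\quad

Let $\ga$ be a translation line. A {\it rectangle} over a compact interval $I$ is
an orientation preserving embedding $\phi:I\times[-1,1]\to S$ with
$\phi(t,0)=\ga(t)$. Rectangles exist by the Schoenflies theorem. For $t$ interior
to $I$, let $t^+$ be the germ at $\ga(t)$ of the {\it upper half}
$\phi(I\times\left]0,1\right])$, and let $t^-$ be the germ of the lower half.
These germs do not depend on $\phi$, and $f(t^\pm)=(t+1)^\pm$. A set
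{\it contains} a germ if it contains one of its representatives.

We say that $\ga$ {\it accumulates on its positive side} if there is $t$ such
that, for all $T$, the ray $\ga([T,\infty[)$ meets every representative of $t^+$.
The definition for the negative side uses $t^-$.

\subsection{The accumulation lemma.}\quad

For branches of area preserving maps the next two statements are due to Mather
\cite{Mat}; see also \cite{OC2}. We need the first one for translation lines.

\begin{Lemma}\label{Lacc}
Let $K$ be an invariant continuum which contains $\om(\ga)$ or $\alpha(\ga)$.
If $\ga$ meets $K$, then $\ga\subset K$.
\end{Lemma}

\begin{proof}
Reversing time if necessary, assume $\om(\ga)\subset K$. The set $\ga^{-1}(K)$ is
closed and invariant under $t\mapsto t+1$. If the lemma fails, its complement has
a component $\oi{a,b}$ with $b-a\le1$. Then $c=\ga(\oi{a,b})$ is a cross-cut of a
component $M$ of $S-K$. Let $h$ be a positive iterate of $f$ with $hM=M$. The
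cross-cuts $c_n=h^nc$ are pairwise disjoint, and they leave every compact subset
of $M$ as $n\to+\infty$.

Take $Q\subset M$ compact and connected, containing $Q_0$, a point $o$ and
$h^{-1}o$. For large $n$, the set $hD(c_n)$ is a component of $M-c_{n+1}$ which
misses $o$, so it is $D(c_{n+1})$. By Lemma~\ref{Lcell} these cells are pairwise
disjoint. This is impossible since $h$ is non wandering.
\end{proof}

\begin{Corollary}\label{Cacc}
Let $p$ be a saddle with invariant branches, $L$ a branch of $p$ and $K$ an
invariant continuum. Either $L\subset K$, or $K$ misses $L$ and $S-K$ contains
both sectors adjacent to $L$. In particular, if $p\in K\neq\{p\}$, then $K$
contains a branch of $p$.
\end{Corollary}

\begin{proof}
The branch $L$ is a translation line of $f$ or $f^{-1}$ with $\alpha(L)=\{p\}$.
If $K$ meets $L$, then $p\in K$ and Lemma~\ref{Lacc} gives $L\subset K$. If $K$
has points arbitrarily near $p$ in a sector adjacent to $L$, suitable iterates of
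them accumulate on a point of $L$, so $K$ meets $L$. Finally, if $K$ contains no
branch, it misses a punctured neighborhood of $p$.
\end{proof}

\section{Non recurrent translation lines end in fixed points.}\label{S3}

Call a compact arc $\si$ {\it free} if $\si\cap f\si$ is empty, or consists of
one end point of $\si$ which is fixed by $f$. A translation line contains no
fixed point, so it never meets $\si\cap f\si$.

\begin{Proposition}\label{Pkey}
Suppose that the translation line $\ga$ does not accumulate on one of its sides.
Then for every free arc $\si$ the set $\{t\ge0\,|\,\ga(t)\in\si\}$ is bounded.
\end{Proposition}

The proof occupies \S\ref{ssU}--\S\ref{ssback}. We first show that, on the side
where there is no accumulation, $\si$ cuts off cells which cover less than a
fundamental domain of $\ga$. The same holds for $f\si$. Because the genus is
finite, the cells of one of these two arcs eventually hide those of the other.
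Each of the two possibilities then produces a wandering open set.

Reversing the orientation of $S$ if necessary, we assume that $\ga$ does not
accumulate on its positive side.

\subsection{The cells cut off by a free arc.}\label{ssU}\quad

Let $K=\om(\ga)$ and $X=\ga([0,\infty[)\cup K$. Then $X$ is a continuum and
$fX\subset X$. By assumption $S-X$ contains every germ $t^+$. By compactness,
over each compact interval there is a rectangle whose upper half misses $X$, and
we use only such rectangles. All the germs $t^+$ therefore lie in one component
$U$ of $S-X$.

Write $f^{-1}X=X\cup\ell$, where $\ell=\ga([-1,0[)-X$. By Lemma~\ref{Lacc} there
are two cases. Either $\ga\subset K$ and $\ell=\emptyset$, or
$\ga\cap K=\emptyset$ and $\ell=\ga([-1,0[)\subset U$.

Take a rectangle $\phi_0$ over $[0,3]$ and let
$R=\phi_0([\frac12,\frac52]\times\left]0,\frac12\right])$. Let $Q\subset U$ be a
connected set which is the union of $\ell$, $R$ and a compact subset of $U$
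containing the set $Q_0$ of Lemma~\ref{Lsep}. Cells in $U$ are taken with respect
to $Q$.

An arc in $U$ {\it lands at} $t\geq1$ if one of its ends tends to $\ga(t)$ inside
$t^+$. For a cross-cut $c$ of $U$ disjoint from $Q$, put
$$
J(c)=\{\,t\ge1\;|\;D(c)\text{ contains }t^+\}.
$$
If $c$ does not land at $t$, then $t^+$ lies in one component of $U-c$. This
component is locally constant in $t$. It changes at each landing time, since the
two sides of $c$ lie in different components. For $t\in[1,2]$ it is the component
containing $Q$. Hence $J(c)=\oi{a,\infty}$ if $a$ is the only landing time of
$c$, and $J(c)=\oi{a,b}$ if $c$ has two landing times $a<b$.

\begin{Lemma}\label{Lshort}
Let $\si$ be a free arc. There is $T>3$ such that every component $c$ of
$\si\cap U$ which lands at a time $\geq T$ has the following properties.
\begin{enumerate}[(a)]
\item $c$ and $fc$ are cross-cuts of $U$ disjoint from $Q$.
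\item $D(fc)=fD(c)$ and $J(fc)=J(c)+1$.
\item $J(c)=\oi{a,b}$ with $b-a<1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We claim that for any compact arc $\tau$, the components of $\tau\cap U$ which
land late enough are cross-cuts disjoint from $Q$. Each component has at most two
landing times, and at most two components are not cross-cuts. So if the claim
fails there are distinct cross-cuts $c_n\subset\tau$ which meet $Q$ and land at
times $a_n\to\infty$. They are disjoint subarcs of $\tau$, so their diameters tend
to zero. Passing to a subsequence, they converge to a point of $K\cap cl\,Q$.

If $\ga\cap K=\emptyset$, then $K\cap cl\,Q$ is empty. If $\ga\subset K$, the
limit lies in $\ga([\frac12,\frac52])$ and $c_n$ meets $R$ for large $n$. Being
small and disjoint from $X$, the arc $c_n$ then lies in the upper half of
$\phi_0$, and $a_n\le3$. This proves the claim.

Choose $T$ by applying the claim to $\si$ and to $f\si$. Since $c$ misses
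$X\cup\ell$, its image $fc$ misses $X$. The end points of $fc$ are in $X$, and
$fc$ lands at a time $\ge T+1$. So $fc$ is a component of $f\si\cap U$, and (a)
follows.

The cell $D(c)$ is a component of $S-(X\cup c)$ and it misses $\ell$. Hence it is
a component of $S-(f^{-1}X\cup c)$, and $fD(c)$ is a component of $S-(X\cup fc)$.
This component contains $t^+$ for $t\in J(c)+1$ and does not contain $2^+$.
This gives (b).

The cross-cuts $c$ and $fc$ are disjoint because $\si$ is free. By
Lemma~\ref{Lcell} their cells are disjoint, so $J(c)$ is disjoint from $J(c)+1$.
Thus $J(c)=\oi{a,b}$ with $b-a\le1$. Equality would put $\ga(b)$ in
$\si\cap f\si$.
\end{proof}

\subsection{Hidden times.}\quad

Fix a free arc $\si_0=\si$, put $\si_1=f\si$, and take $T$ as in
Lemma~\ref{Lshort} for both arcs. An {\it $i$-interval} is an interval $[a,b]$,
$a\ge T$, such that a component $c$ of $\si_i\cap U$ lands at $a$ and $b$.
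The interval determines $i$ and $c$, and we call $D(c)$ its cell. A {\it marked
interval} is a $0$-interval or a $1$-interval. The following properties hold.
\begin{enumerate}
\item[(I1)] Marked intervals have length less than $1$. For $a\geq T$, $[a,b]$ is
a $0$-interval if and only if $[a+1,b+1]$ is a $1$-interval, and then $f$ maps
the first cell onto the second.
\item[(I2)] Two marked intervals whose interiors meet are nested, and their cells
are nested in the same way. If the interiors are disjoint, so are the cells.
\item[(I3)] For each $\ve>0$, a bounded set contains only finitely many marked
intervals of length greater than $\ve$.
\end{enumerate}
Property (I1) comes from Lemma~\ref{Lshort}. For the ``if'' part, note that the
preimage of a cross-cut misses $f^{-1}X\supset X$. Property (I2) comes from
Lemma~\ref{Lcell}, as distinct marked intervals have disjoint cross-cuts. For
(I3), the injectivity of $\ga$ bounds from below the diameters of the cross-cuts
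concerned, and these are disjoint subarcs of $\si_0$ and $\si_1$.

By (I1) and (I3), each marked interval lies in a maximal one. By (I2), an end
point of a maximal marked interval is interior to no marked interval.

The set of times {\it hidden} by $\si_i$ is
$$
H_i=\{\,t\ge T\;|\;\ga(t)\in\si_i\,\}\;\cup\;\bigcup\{\,i\text{-intervals}\,\}.
$$
It is closed by (I3). By (I1),
\begin{equation}\label{shift}
t\in H_0\iff t+1\in H_1\qquad\text{for }t\ge T+1.
\end{equation}

\begin{Lemma}\label{Lomega}
Let $(Z,H)$ be either $(\si_0,H_0)$ or $(\si_0\cup\si_1,H_0\cup H_1)$. There is a
component $\Omega$ of $U-Z$ which contains $t^+$ for every $t\ge T+2$ outside $H$.
\end{Lemma}

\begin{proof}
Let $s<t$ be two such times. Take a rectangle $\phi$ over $[s-1,t+1]$ and put
$R_\ve=\phi([s,t]\times\left]0,\ve\right])$. Consider the components of
$\si_i\cap U$, for the arcs $\si_i$ which make up $Z$. We claim that for small
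$\ve$ each of them which meets $R_\ve$ lands at a time in $[s-1,t+1]$.

A cross-cut of small enough diameter which meets $R_{1/2}$ stays in the upper
half of $\phi$, and so lands as claimed. Only finitely many components are not
cross-cuts of such small diameter. If one of these meets $R_\ve$ for every $\ve$,
it lands at a time in $[s,t]$. This proves the claim.

Take $\ve$ so small that, in addition, $\phi(s,\ve)$ and $\phi(t,\ve)$ lie in
connected representatives of $s^+$ and $t^+$ which miss $Z$. By the claim and by
compactness, the path $\phi([s,t]\times\{\ve\})$ meets $Z$ only in finitely many
cross-cuts $c_j$, which correspond to marked intervals contained in $H$. Since
$s,t\notin H$, the ends of the path are outside every $D(c_j)$.

For each $j$ in turn, remove the part of the path from just before its first
meeting with $c_j$ to just after its last one. Replace it by a path which follows
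$c_j$ on the side opposite to $D(c_j)$, close enough to miss $Z$. We obtain a path
in $U-Z$ from $s^+$ to $t^+$.
\end{proof}

\subsection{One arc eventually hides the other.}\quad

For $i=0,1$ let
$$
P_i=\{\,t\ge T+2\;|\;\ga(t)\in\si_i\text{ and $t$ is interior to no
$(1-i)$-interval}\,\}.
$$
These are disjoint closed sets. If a maximal marked interval $[a,b]$ with
$a\ge T+2$ is an $i$-interval, then $a,b\in P_i$.

\begin{Lemma}\label{Lalt}
One of the sets $P_0$, $P_1$ is bounded.
\end{Lemma}

\begin{proof}
Otherwise there are infinitely many disjoint intervals $\oi{s,t}$, $s\ge T+3$,
which miss $P_0\cup P_1$ and have one end point in each of these sets.

Such an interval misses $H_0\cup H_1$. Indeed, a point
$u\in\oi{s,t}\cap(H_0\cup H_1)$ is not in $P_0\cup P_1$, so it is interior to a
marked interval, and hence to a maximal one $[a,b]$. Say that this is an
$i$-interval. Then $a,b\in P_i$, so $[s,t]\subset[a,b]$. The end point of $[s,t]$
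which belongs to $P_{1-i}$ is then interior to $[a,b]$, contrary to the definition
of $P_{1-i}$.

Take $N+1$ of the arcs $\ga(\oi{s,t})$. Choose a compact subarc $\tau\subset\si$
without fixed points such that each of these arcs has one end on $\tau$ and the
other on $f\tau$. The arcs $\tau$ and $f\tau$ are disjoint, and we have $N+1$
disjoint cross-cuts of $S-(\tau\cup f\tau)$. None of them separates, since each
has odd intersection number with the boundary of a thin disk around $\tau$. They
miss the set $\Omega$ given by Lemma~\ref{Lomega} for $Z=\si_0\cup\si_1$, and lie
in its closure. This contradicts Lemma~\ref{Lthree}.
\end{proof}

Suppose that $P_i$ is bounded. Then every large $t$ with $\ga(t)\in\si_i$ is
interior to a $(1-i)$-interval. Applying this to the end points of an
$i$-interval and using (I2), we find $T_1\ge T+3$ such that
\begin{equation}\label{hide}
\begin{gathered}
\text{every $i$-interval in $[T_1,\infty[$ lies in a $(1-i)$-interval,}\\
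\text{and}\quad H_i\cap[T_1,\infty[\;\subset H_{1-i}.
\end{gathered}
\end{equation}
We now assume that $\ga$ meets $\si_0$, and hence $\si_1$, at arbitrarily large
times. We reach a contradiction in each case of Lemma~\ref{Lalt}.

\subsection{The case where $P_1$ is bounded.}\quad

Large times $t$ with $\ga(t)\in\si_1$ lie in $0$-intervals, so there is a
$0$-interval $J_0\subset[T_1,\infty[$. Given a $0$-interval
$J_n=[a_n,b_n]\subset[T_1,\infty[$, by (I1) and \eqref{hide} there is a
$0$-interval $J_{n+1}\supset J_n+1$. It contains $b_n+1$ and is shorter than $1$,
so it lies strictly to the right of $J_n$.

By (I1) and (I2), the cells $D_n$ of the intervals $J_n$ are pairwise disjoint and
$fD_n\subset D_{n+1}$. So $D_0$ is wandering, a contradiction.

\subsection{The case where $P_0$ is bounded.}\label{ssback}\quad

This time the wandering set is found on the negative side of $\ga$.
By \eqref{shift} and \eqref{hide},
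\begin{equation}\label{back}
t\in H_0,\quad t\ge T_1\qquad\Longrightarrow\qquad t-1\in H_0.
\end{equation}
Since $H_0$ is unbounded, it meets $[t,t+1]$ for every $t\ge T_1$.

A large $t$ with $\ga(t)\in\si_0$ lies in a $1$-interval, hence in a maximal
marked interval. The end points of the latter are not in $P_0$, so they are in
$P_1$, which is disjoint from $H_0$. Thus there is $t_0\ge T_1+1$ outside $H_0$.
By \eqref{back}, $t_n=t_0+n$ is outside $H_0$ for all $n\ge0$.

Let $I_n$ be the component of $\R-H_0$ which contains $t_n$. The intervals $I_n$
are pairwise disjoint, and
$$
I_n\subset[t_n-1,t_n+1],\qquad (I_n+1)\cap H_0=\emptyset .
$$
Their end points are mapped by $\ga$ into $\si$. So the arcs $\beta_n=\ga(I_n)$
are disjoint cross-cuts of $S-\si$, and they miss $f^{-1}\si$.

Let $\Omega$ be given by Lemma~\ref{Lomega} for $Z=\si$. It misses every
$\beta_n$ and contains $t^+$ for $t\in I_n$. By Lemma~\ref{Lthree}, $\beta_n$
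separates $S-\si$ for all large $n$. For these $n$ let $\Lambda_n$ be the
component of $S-(\si\cup\beta_n)$ which does not contain $\Omega$. It contains
$t_n^-$.

The sets $\Lambda_n$ are pairwise disjoint. Indeed, no $\beta_m$ meets any
$\Lambda_n$, because $\beta_m\subset cl\,\Omega$. So for $m\neq n$ the connected
set $\Lambda_m\cup\beta_m$ misses $\si\cup\beta_n$ and is not contained in
$\Lambda_n$. Hence it misses $\Lambda_n$.

The set $f^{-1}\si-\si$ is connected, since $\si$ is free, and it misses every
$\si\cup\beta_n$. If it meets some $\Lambda_n$ it is contained in it, and this can
happen for at most one $n$. Therefore there is $n_0$ such that
\begin{equation}\label{lobe}
f\Lambda_n\cap\si=\emptyset\qquad\text{for }n\ge n_0 .
\end{equation}

Let $W_n$ be the component of $S-\big(\si\cup\ga([t_n-1,t_n+1])\big)$ which
contains $t_n^-$. It is a non-empty open subset of $\Lambda_n$. For $n\ge n_0$ the
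connected set $fW_n$ contains $t_{n+1}^-$. It misses
$\ga([t_{n+1}-1,t_{n+1}+1])$, and by \eqref{lobe} it misses $\si$.
So $fW_n\subset W_{n+1}$, and $W_{n_0}$ is wandering. This contradiction proves
Proposition~\ref{Pkey}. \qed

\subsection{Proof of Theorem~\ref{TB}.}\quad

Suppose that $\om(\ga)$ contains a point $x\neq f(x)$. Let $B$ be a closed disk
with $x$ in its interior and $B\cap fB=\emptyset$. Since $x$ and $f(x)$ are both
in $\om(\ga)$, the line meets $\partial B$ at arbitrarily large times. The circle
$\partial B$ is the union of two free arcs. So by Proposition~\ref{Pkey}, $\ga$
accumulates on both of its sides. In particular $\ga$ meets $\om(\ga)$, and
$\ga\subset\om(\ga)$ by Lemma~\ref{Lacc}.

Suppose from now on that $\om(\ga)\subset\Fix(f)$. Then $\ga$ misses $\om(\ga)$,
so Proposition~\ref{Pkey} applies to $\ga$.

Assume that $q\in\om(\ga)$ is turning. It is an isolated fixed point, so
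$\ga(t)\to q$. For some $\ve>0$, the oriented angle from $z$ to $f(z)$ is a
continuous function on a punctured neighborhood of $q$ with values in
$[\ve,2\pi-\ve]$. Let $\theta(t)$ be a continuous argument of $\ga(t)$ for large
$t$. Then $\theta(t+1)-\theta(t)$ has constant sign and absolute value at least
$\ve$, so $\theta$ is unbounded. Thus $\ga$ meets a short radial segment issuing
from $q$ at arbitrarily large times. That segment is a free arc, a contradiction.

Finally, assume that $f$ is real analytic and that $\om(\ga)$ has more than one
point, so that it is uncountable. As $f\ne id$, the compact analytic set
$\Fix(f)$ is a finite union of points and analytic open arcs. Near a point of such
an arc there are analytic coordinates in which $\Fix(f)=\{y=0\}$ and
$$
f(x,y)=(x,y)+y^m\big(u(x,y),v(x,y)\big),\qquad m\ge1,
$$
where $(u,v)$ has only isolated zeros on $\{y=0\}$. Avoiding countably many
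points, we may center the coordinates at a point of $\om(\ga)$ where
$(u,v)\neq(0,0)$. Replacing $x$ by $x+y$ if necessary, we have $u\neq0$ on a
square $[-\delta,\delta]^2$ which does not contain $\om(\ga)$.

The line $\ga$ meets the boundary of this square at arbitrarily large times. It
eventually avoids the horizontal sides, which contain no fixed point. So it meets
one of the four segments $\{\pm\delta\}\times[0,\delta]$,
$\{\pm\delta\}\times[-\delta,0]$ at arbitrarily large times. These segments are
free, because $f$ changes the coordinate $x$ of each of their points with $y\ne0$.
This contradicts Proposition~\ref{Pkey}. \qed

\section{Branches of saddles and fixed prime ends.}\label{S4}

\subsection{Proof of Theorem~\ref{TA}.}\quad

For (a), replace $f$ by $f^k$ or $f^{-k}$, so that $L$ is an invariant unstable
branch. Then $L$ is a translation line, and all the branches of $p$ are invariant.
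Suppose that $\om(L)\not\subset\Fix(f)$. By Theorem~\ref{TB}, $L\subset\om(L)$ and
$L$ accumulates on both of its sides.

Take linearizing coordinates in which $L$ starts as the positive $x$ axis.
Iterating backwards, we find points $(x_n,y_n)\in L$ which converge to a point
$(x,0)$ of the local branch, with $y_n\neq 0$ of any prescribed sign. Their
backward iterates $(\la^{-j}x_n,\la^jy_n)$ accumulate on $p$ and on the adjacent
stable branch, through the sector between the two branches. By
Corollary~\ref{Cacc} this stable branch lies in $cl\,L=\om(L)$. A branch contains
no periodic point, so in this case $L$ is not a generalized connection.
This proves (a).

In (b), each branch lies in the closure of the other by (a). This also gives one
implication in (c). Conversely, let $L$ be a generalized connection. The opposite
branch misses $L$ and contains no periodic point, so it misses
$cl\,L=\{p\}\cup L\cup\om(L)$.

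Item (d) follows from (a), the connectedness of $\om(L)$, and the last assertion
of Theorem~\ref{TB}. \qed

\subsection{Proof of Theorem~\ref{TP}.}\label{sspe}\quad

The local analysis at $p$ is that of \cite[\S3]{OC} and \cite{Mat}. We include it
to show that it needs nothing about the other fixed points. The new ingredient is
the use of Theorem~\ref{TA} at the end.

Let $e$ be the fixed regular prime end. We use the following facts, for which we
refer to \cite[\S2]{OC}.
\begin{enumerate}
\item[(E1)] $fr\,U$ has finitely many components. The principal set of $e$ is a
continuum of fixed points \cite{CL}. As $e$ is regular, the component $K$ of
$fr\,U$ which contains it has more than one point.
\item[(E2)] Suppose that the principal set is $\{p\}$. Then some path $\beta$ in
$U$ converges to $p$ in $S$ and to $e$ in the prime ends compactification. Given
coordinates at $p$, a norm, and small radii $r_n\downarrow0$, there is a chain
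$(V_n)$ representing $e$ such that $\xi_n=fr_UV_n$ is a connected subset of the
circle of radius $r_n$ \cite[Lemma 2.2]{OC}.
\item[(E3)] For each $j\ge1$ we have $\xi_n\cap f^j\xi_n\ne\emptyset$ for large
$n$ \cite[Lemma 2.3]{OC}.
\end{enumerate}
If $p$ is turning or a saddle, it is isolated in $\Fix(f)$, so the principal set
is $\{p\}$.

Suppose that $p$ is turning, with oriented angles in $[\ve,2\pi-\ve]$ on a small
open round disk $B$ which does not contain $K$. No closed curve in $U\cap B$ winds
around $p$, because $K$ is connected. So there is a continuous argument $\theta$
on $U\cap B$. Fix $m$ with $m\ve>2\pi$, and take $\xi=\xi_n$, for the euclidean
norm, with $n$ large. The sets $\xi,\dots,f^m\xi$ lie in $U\cap B$. By (E3),
$\xi\cup\dots\cup f^{m-1}\xi$ is connected, so on this set $\theta\circ f-\theta$
has constant sign and absolute value at least $\ve$. By (E3) again there is
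$z\in\xi$ with $f^mz\in\xi$. Then $|\theta(f^mz)-\theta(z)|>2\pi$, which is
impossible on an arc of a circle.

Now let $p$ be a saddle. It is not turning, so $\la>1$ and its branches are
invariant. The continuum $K$ is invariant and coincides with $fr\,U$ near $p$.
By Corollary~\ref{Cacc}:
\begin{enumerate}
\item[($*$)] If a branch is not contained in $K$, then near $p$ its union with the
two adjacent sectors is either contained in $U$ or disjoint from $U$.
\end{enumerate}

We claim that $U$ contains a sector. If $U$ meets a branch, this follows from
$(*)$ and the invariance of $U$. Otherwise a final part of $\beta$ lies in one
open quadrant, say the first. Suppose that points of this quadrant outside $U$
accumulate on $p$. Iterating them, we obtain points $w_n=(x_n,y_n)\notin U$ in the
quadrant with $\la^{-1}\le x_n/y_n\le\la$, and we may assume that
$r_n=\max(x_n,y_n)$ decreases to $0$.

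Apply (E2) with the maximum norm. For large $n$ the set $\xi_n$ meets the final
part of $\beta$, so it lies in the first quadrant. The only point of this quadrant
which has norm $r_n$, and whose image has norm $r_n$, is $(r_n/\la,r_n)$. By (E3),
$\xi_n$ contains this point and its image $(r_n,r_n/\la)$. Being connected, it
contains the arc of the square between them, and so $w_n\in\xi_n\subset U$.
This contradiction proves the claim.

By Corollary~\ref{Cacc}, $K$ contains a branch. Start from a sector contained in
$U$ and turn around $p$ until the first branch $L\subset K$ is reached. By $(*)$,
the sector just before $L$ is contained in $U$. As $L$ misses $U$, it does not
accumulate through this sector. By Theorem~\ref{TA}(a), $L$ is a generalized
connection. \qed

\subsection{A generalized connection which is not a connection.}\label{ssex}\quad

Take a closed disk in $S$ with polar coordinates $(r,\theta)$, $r\le1$, in which
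an area form of $S$ is $r\,dr\wedge d\theta$. Choose smooth functions $\chi>0$ and
$\psi$ on $[0,1[$ such that $\chi=1$, $\psi=0$ near $r=0$, and
$\chi=e^{-1/(1-r)}$, $\psi=1/(1-r)$ near $r=1$. The function
$$
H=\chi(r)\,r^2\sin\big(2(\theta-\psi(r))\big),
$$
extended by zero, is $C^\infty$ on $S$. Let $f$ be the time one map of its
Hamiltonian flow.

Near the origin $H=2xy$, so the origin is a saddle. Along the four spirals
$\theta=\psi(r)+j\pi/2$, $0<r<1$, we have $H=0$ and $dH\neq0$. So these spirals
are the branches. The limit set of each one is the circle $r=1$. None is a
connection, their closures are all different, and there are no homoclinic points.

Thus the conclusions of Theorem~\ref{TOC} fail if its non degeneracy hypothesis is
simply deleted, and analyticity cannot be weakened to $C^\infty$ in
Theorem~\ref{TA}(d).

\section{Homoclinic points.}\label{S5}

For $p\in\mathcal R$ let $K_p$ be the common closure of its branches. When
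finitely many saddles are involved we pass, without further comment, to an iterate
of $f$ which preserves all their branches. By Corollary~\ref{Cacc},
\begin{equation}\label{order}
p,q\in\mathcal R,\quad q\in K_p\qquad\Longrightarrow\qquad K_q\subset K_p .
\end{equation}
The closed curves used below go back to \cite{Ol1}. Saddles are grouped by the
closure of their branches as in \cite{LS}, and finite coverings are used as in
\cite[\S4]{OC}.

\subsection{One intersection gives all the others.}\quad

\begin{Lemma}\label{Lall}
Let $p,q\in\mathcal R$, possibly equal. If an unstable branch $A$ of $p$ meets a
stable branch $B$ of $q$, then each stable branch of $p$ meets each unstable
branch of $p$.
\end{Lemma}

\begin{proof}
By Corollary~\ref{Cacc}, $K_p=K_q=:K$. Take $x\in A\cap B$ and $m=2g+1$. Let
$\alpha\subset A$ and $\beta\subset B$ be the arcs from $x$ to $f^mx$, and put
$G=\alpha\cup\beta\subset K$.

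The points $x,fx,\dots,f^mx$ lie in different components of $\alpha\cap\beta$.
Otherwise a fundamental domain of $A$ would lie in $\beta$, and $A$ would be a
connection. By the Mayer--Vietoris sequence, $\dim\check H^1(G)\ge2g+1$. The exact
sequence
$$
H^1(S)\to\check H^1(G)\to H_0(S-G)\to H^2(S)\to0
$$
shows that $S-G$ is disconnected.

Every component $V$ of $S-G$ meets $K$. If not, $V$ is a component of $S-K$, hence
periodic. Then $fr\,V$ is a non-empty compact subset of $G$ which is invariant
under an iterate of $f$. This is impossible, because $p,q\notin G$ while each
point of $G$ tends to $p$ in the past or to $q$ in the future.

Let $B'$ be a stable branch of $p$. It is dense in $K$, so it meets two components
of $S-G$, and hence it meets $G$. Either $B'=B$ or $B'\cap B=\emptyset$, and in
both cases $B'$ meets $A$. The same argument for $f^{-1}$, applied to the pair
$(B',A)$, shows that every unstable branch of $p$ meets $B'$.
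\end{proof}

So the exceptions in Theorem~\ref{TH} are exactly the points of $\mathcal R$
without homoclinic points.

\subsection{A first bound.}\quad

\begin{Lemma}\label{L2g}
At most $2g$ points of $\mathcal R$ have no homoclinic points.
\end{Lemma}

\begin{proof}
Let $p_1,\dots,p_n$ be such points. By Lemma~\ref{Lall}, no unstable branch of any
$p_i$ meets a stable branch of any $p_j$. We construct closed curves $\Gamma^u_i$
and $\Gamma^s_i$ such that $\Gamma^u_i\cap\Gamma^s_j=\emptyset$ for $i\neq j$,
while $\Gamma^u_i$ and $\Gamma^s_i$ meet only at $p_i$, where they cross. Their
matrix of intersection numbers is then the identity, and $n\le\dim H_1(S)=2g$.

List the distinct sets $K_{p_i}$ as $K^1,\dots,K^r$, in such a way that
$K^a\not\subset K^b$ for $a<b$. For each $a$ choose one of the points $p_i$ with
$K_{p_i}=K^a$, and call it $q_a$. By \eqref{order}, $q_a\notin K^b$ for $b>a$.
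We treat $a=1,\dots,r$ in turn.

In coordinates at $q_a$ in which $f(x,y)=(\la x,\la^{-1}y)$, $\la>1$, put
\begin{gather*}
\Sigma=\{0<x\le1,\ 0<y\le1,\ xy\le\la^{-2}\},\\
\Sigma^{in}=\Sigma\cap\{y>\la^{-1}\},\qquad
\Sigma^{out}=\Sigma\cap\{x>\la^{-1}\}.
\end{gather*}
The sets $\Sigma^{in}$ and $\Sigma^{out}$ are disjoint and path connected.
Rescale the coordinates so that the linear formula holds on $[-\la,\la]^2$, and so
that $cl\,\Sigma$ misses the points $p_i\ne q_a$, the sets $K^b$ with $b>a$, and
the curves built at earlier steps. This is possible because those curves do not
pass through $q_a$.

Let $K_{p_i}=K^a$. By Theorem~\ref{TA}, $K^a$ meets the interior of $\Sigma$, and
hence so does each branch of $p_i$. The set $cl\,\Sigma-\Sigma$ lies in the local
invariant manifolds of $q_a$, so a branch of $p_i$ can meet it only along an
initial segment contained in an axis. Therefore each branch of $p_i$ has a first
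point in $\Sigma$. For an unstable branch this point lies in $\Sigma^{in}$, since
$f^{-1}(\Sigma-\Sigma^{in})\subset\Sigma$. For a stable branch it lies in
$\Sigma^{out}$.

Let $\Gamma^u_i$ be the arc of the unstable manifold of $p_i$ between the first
points of its two branches, closed up by a path in $\Sigma^{in}$. Define
$\Gamma^s_i$ in the same way with the stable manifold and $\Sigma^{out}$.

A closing path in $\Sigma^{in}$ misses all the curves $\Gamma^s_j$ of the same
step, because these meet $\Sigma$ only in $\Sigma^{out}$. It misses the curves of
earlier steps by the choice of $\Sigma$. It misses the curves of later steps
because their invariant arcs lie in sets $K^b$ with $b>a$, and their closing paths
avoid all earlier curves. The same holds for closing paths in $\Sigma^{out}$ and
the curves $\Gamma^u_j$. So $\Gamma^u_i$ and $\Gamma^s_j$ can meet only along the
invariant manifolds, that is, at $p_i$ when $i=j$.
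\end{proof}

\subsection{Proof of Theorem~\ref{TH}.}\quad

Let $n$ be the number of exceptions. If $g=0$, then $n=0$ by Lemma~\ref{L2g}.

For $g\geq1$ let $\pi:S'\to S$ be the covering associated with the kernel of
$\pi_1(S)\to H_1(S;\Z_2)$. It has degree $d=4^g$, and $S'$ has genus $d(g-1)+1$.
The kernel is a characteristic subgroup, so $f$ has a lift $F$.

The lift is non wandering. Indeed, if $W$ were a wandering open set of $F$, each
point of $S$ would lie in at most $d$ of the sets $f^j(\pi W)$, $j\ge0$. This
fails for a point of $\pi W$ which is recurrent for $f^{-1}$.

The $dn$ preimages of the exceptional points are periodic saddles of $F$. Their
branches and limit sets project onto those of $f$, so they have neither
generalized connections nor homoclinic points. Lemma~\ref{L2g} gives
$dn\le2d(g-1)+2$. Since $d\geq4$, we get $n\le2g-2$.

For $g\ge2$ the bound is attained by flows of the kind mentioned in
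\cite[Remark 4.2]{OC}. Take a holomorphic $1$-form $\eta$ with $2g-2$ simple
zeros. For all but countably many $\theta$, the foliation defined by the closed
form $\operatorname{Re}(e^{i\theta}\eta)$ has no saddle connection, and therefore
no closed leaf. Consider the area preserving vector field dual to this form. The
periodic points of its time one map are the $2g-2$ zeros. They belong to
$\mathcal R$ and have no homoclinic points. \qed

\section{The standard map.}\label{S6}

We close with an illustration. On the torus $\R^2/\Z^2$ let
$$
f_\kappa(x,y)=\big(x+y+\tfrac\kappa{2\pi}\sin2\pi x,\;
y+\tfrac\kappa{2\pi}\sin2\pi x\big),\qquad\kappa>0 .
$$
The point $p=(0,0)$ is a saddle with invariant branches. The arguments of
\cite{OC} and \cite{Ol2} leave out $\kappa=4$. With the results above, no
parameter needs separate treatment.

\begin{Corollary}
For every $\kappa>0$, each branch of $p$ contains homoclinic points.
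\end{Corollary}

\begin{proof}
If no branch is a generalized connection, apply Theorem~\ref{TH}. Otherwise, since
$f_\kappa$ is analytic, some branch $L$ converges to a point. The lift of $L$
issuing from the origin converges to a fixed point of the map of $\R^2$ given by
the same formula, that is, to a point of $\frac12\Z\times\{0\}$.

At $(\frac12,0)$ the derivative has determinant $1$ and trace $2-\kappa<2$, so
this point is turning. By Theorem~\ref{TB}, $L$ must converge to $p$. Hence an
unstable branch of $p$ meets a stable one. The symmetry $z\mapsto-z$ commutes with
$f_\kappa$ and exchanges opposite branches, so the other two branches also meet.
\end{proof}

\end{document}
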